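\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mc}{\textup{\textsc{Multicut}}}
\newcommand{\mwc}{\textup{\textsc{Multiway Cut}}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}_2}

\title{Multicut in Almost-Planar Graphs:\\ A Short Proof via Marked Edges and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \mc\ problem, we have to delete a cheapest set of edges from a graph $G$ so as to disconnect every two terminals that are adjacent in a demand graph $H$. Let $t$ be the number of terminals and let $\mu$ be the vertex-deletion distance of $H$ to a biclique plus isolated vertices. H\"orsch and Marx [ESA 2025] proved that unweighted \mc\ can be solved in time $f(\pi,t)n^{O(\sqrt{\mu})}$ if $G$ becomes planar after deleting $\pi$ edges. They also proved the same bound for the weighted problem with the crossing number in place of $\pi$.

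We derive both theorems from two short lemmas. The first one does not involve planarity. It finds a few edges such that, for some optimum solution, every vertex reaches one of $\mu$ fixed terminals through at most one further edge of the solution. The second one computes a solution at least as good in a planar graph, using only parities of walks in the dual. No earlier algorithm for planar \mc\ is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Separating a fixed number of terminals from each other is a task for which planarity changes the complexity. Dahlhaus et al.~\cite{DJPSY} proved that this problem, known as \mwc, is NP-hard for three terminals in general graphs, but polynomial-time solvable in planar graphs for each fixed number $t$ of terminals. Klein and Marx~\cite{KM} brought the exponent of the running time down to $O(\sqrt t)$, and Marx~\cite{Marx} showed that the Exponential-Time Hypothesis (ETH) excludes an exponent $o(\sqrt t)$. We consider the more general problem in which only prescribed pairs have to be separated.

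\begin{center}
\begin{tabular}{|rp{0.76\textwidth}|}
\hline
\multicolumn{2}{|l|}{\mc}\\
\textbf{Input:} & A graph $G$ with positive integer edge weights $w$, and a \emph{demand graph} $H$ on a set $T\subseteq V(G)$ of $t$ \emph{terminals}.\\
\textbf{Output:} & A \emph{multicut} of minimum weight, where a multicut is a set $S\subseteq E(G)$ such that no component of $G\setminus S$ contains both ends of an edge of $H$.\\
\hline
\end{tabular}
\end{center}

Colin de Verdi\`ere~\cite{CdV} extended the exponent $O(\sqrt t)$ to planar \mc. Focke et al.~\cite{FHLM} then determined which demand graphs allow a smaller exponent. An \emph{extended biclique} is the disjoint union of a complete bipartite graph and an edgeless graph. Let $\mu$ be the least number of vertices whose removal turns $H$ into an extended biclique.

\begin{thm}[\cite{FHLM}]\label{thm:planar}
On planar graphs, edge-weighted \mc\ has an algorithm with running time $f(t)n^{O(\sqrt\mu)}$.
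\end{thm}

There are two natural ways to allow a small amount of nonplanarity. Let $\pi$ be the least number of edges whose removal makes $G$ planar, and let $cr$ be the crossing number of $G$. With arbitrary weights, ETH forces an exponent $\Omega(\sqrt\pi)$ already for three terminals, whereas unweighted instances can be solved in time $f(\pi,t)n^{O(\sqrt t)}$~\cite{FHLM}. H\"orsch and Marx~\cite{HM} obtained the following two extensions of Theorem~\ref{thm:planar}, the first of which accounts for most of their article.

\begin{restatable}[\cite{HM}]{thm}{thmedges}\label{thm:edges}
Unweighted \mc\ has an algorithm with running time $f(\pi,t)n^{O(\sqrt\mu)}$.
\end{restatable}

\begin{restatable}[\cite{HM}]{thm}{thmcross}\label{thm:cross}
Edge-weighted \mc\ has an algorithm with running time $f(cr,t)n^{O(\sqrt\mu)}$.
\end{restatable}

Their proof of Theorem~\ref{thm:edges} branches over partial solutions whose classes are of three kinds, and controls the branching by a potential function. At a leaf, it either recurses on a smaller instance or builds an auxiliary planar instance. The latter is passed to an algorithm of Focke et al.~\cite{FHLM}, which rests on the topological machinery of~\cite{CdV} and needs a treewidth bound for \emph{every} subcubic, minimal, optimum dual solution. Theorem~\ref{thm:cross} is proved by a separate argument that calls the same algorithm.

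\paragraph*{Our contributions}
We give a short proof of Theorems~\ref{thm:edges} and~\ref{thm:cross}. It uses no lemma of~\cite{HM}, \cite{FHLM} or~\cite{CdV}, and it yields Theorem~\ref{thm:planar} as the case $cr=0$. Let $X$ be a set of $\mu$ terminals such that $H-X$ is an extended biclique. There are two steps.

\begin{itemize}
\item \textbf{Marking.} A single branching rule produces a short list of small edge sets $N$. For one of them and some minimum multicut $S$, every vertex can reach $X$ through at most one edge of $S\setminus N$. The set $N$ is all that we keep from the branching. The instance is never modified, so no recursion on subinstances is needed.

\item \textbf{Parity.} In the planar dual, $S$ consists of a bounded number of paths. We guess how these paths are attached to each other, and the \emph{parity} with which each of them crosses some fixed paths between terminals. Any system of walks with the same data separates every pair that $S$ separates, however the walks intersect. A cheapest such system is found by dynamic programming, and it is enough that \emph{one} optimum solution has small treewidth. This step replaces the algorithm of~\cite{FHLM} altogether.
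\end{itemize}

Several ingredients come from earlier work. Four ideas are due to H\"orsch and Marx~\cite{HM}: choosing a solution with as many components as possible, growing its components by maximal minimum cuts, the exchange argument of which Lemma~\ref{lem:exchange} is a variant, and bounding treewidth through closeness to $X$. The uncrossing step is the isolation argument of Dahlhaus et al.~\cite{DJPSY}, and measuring progress by the growth of a minimum cut is familiar from Chen, Liu and Lu~\cite{CLL}. Enumerating shapes of the dual solution goes back to~\cite{DJPSY,KM,CdV}, and discounting its vertices at known positions to~\cite{FHLM}. Shortest walks of prescribed parities are computed as in Erickson and Nayyeri~\cite{EN}; Bentert et al.~\cite{BDFGK} use the same parities for a planar cut problem with two sides. Colin de Verdi\`ere~\cite{CdV} also argues with homology, but he prescribes the homotopy class of each dual path and therefore has to bound numbers of crossings. Prescribing only parities makes this unnecessary, at the price of a factor $2^{O(t^2)}$ where he obtains $t^{O(t)}$.

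Section~\ref{sec:prelim} lists the standard facts that we use. Theorem~\ref{thm:edges} is proved in Section~\ref{sec:edges} and Theorem~\ref{thm:cross} in Section~\ref{sec:cross}.

\section{Preliminaries}\label{sec:prelim}

We fix our notation and then recall what we need about planar graphs.

\subsection{Notation}

Graphs may have parallel edges, and dual graphs may have loops. We let $n$ count the vertices and edges of the input graph, and we suppress factors polynomial in the bit length of the weights. For $\mu=0$, the bound $n^{O(\sqrt\mu)}$ stands for a polynomial. We write $[r]=\{1,\dots,r\}$.

Let $P$ be a graph with edge weights $w$. For an edge set $S$, the graph $P\setminus S$ is obtained by deleting those edges of $S$ that belong to $P$, and $V(S)$ is the set of ends of edges in $S$. We identify components with their vertex sets. The set $S$ \emph{separates} two vertices in $P$ if they lie in different components of $P\setminus S$.

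We write $\delta_P(U,U')$ for the set of edges between disjoint vertex sets $U$ and $U'$, and $\delta_P(U)$ for the \emph{cut} $\delta_P(U,V(P)\setminus U)$. Their weights are $d_P(U,U')$ and $d_P(U)$. For a partition $\calV$ of $V(P)$, the set $\delta_P(\calV)$ consists of the edges between different classes. The function $d_P$ is submodular. Among the sets that contain one given set and avoid another, an inclusionwise maximal minimizer of $d_P$ can be found by one maximum flow computation.

An \emph{extended biclique decomposition} of $H$ is a partition $(B_1,B_2,I,X)$ of $T$, with empty classes allowed, such that the edges of $H-X$ are exactly the pairs with one end in $B_1$ and one in $B_2$. One with $|X|=\mu$ can be found by trying all $4^t$ possibilities.

Finally, given $X\subseteq V(P)$, we call an edge set $F$ \emph{$X$-shallow} in $P$ if every vertex of $P$ is joined to $X$ by a path of $P$ that has at most one edge in $F$.

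\subsection{Planar duals and treewidth}

Let $P$ be a connected plane graph. We draw its dual $P^*$ in the usual way and identify every edge with its dual edge. For $F\subseteq E(P)$, let $P^*[F]$ be the subgraph of $P^*$ formed by the edges of $F$ and their ends. We call $F$ \emph{even} if all degrees in $P^*[F]$ are even, where loops count twice. The following facts are classical (see~\cite[Chapter~4]{Diestel}).

\begin{prop}\label{prop:dual}
A set $F\subseteq E(P)$ is even if and only if $F=\delta_P(U)$ for some $U\subseteq V(P)$. Moreover, for any $F\subseteq E(P)$, every face of $P^*[F]$ contains a component of $P\setminus F$.
\end{prop}

The next statement follows from~\cite[Theorem~3.2]{DFHT}, since treewidth is at most linear in branchwidth~\cite{RS}.

\begin{prop}\label{prop:dom}
There is a constant $\gamma$ such that the following holds. If every vertex of a planar graph is within distance $3$ of a set of at most $m$ vertices, then its treewidth is at most $\gamma\sqrt m$.
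\end{prop}

We use treewidth through the textbook dynamic program, which stores one value for each assignment to each bag~\cite{BB,CFKLMPPS}.

\begin{prop}\label{prop:dp}
Let $D$ be a graph with at most $m$ vertices and edges and treewidth at most $\beta$, and let $\Omega$ be a finite set. Suppose that each vertex and each edge of $D$ has a cost, possibly infinite, given as a table of the values that a map $p\colon V(D)\to\Omega$ takes on that vertex or on the ends of that edge. Then a map of minimum total cost can be found in time $2^{O(m)}|\Omega|^{\beta+O(1)}$.
\end{prop}

As in~\cite{HM}, the nonplanar part of the input is located by known algorithms.

\begin{prop}[\cite{KR,Grohe}]\label{prop:find}
A smallest edge set whose removal makes $G$ planar can be found in time $f(\pi)n^{O(1)}$. A drawing of $G$ with $cr$ crossings can be found in time $f(cr)n^{O(1)}$.
\end{prop}

\section{Edge-deletion distance to planarity}\label{sec:edges}

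The goal of this section is the first of the two theorems.

\thmedges*

So that Section~\ref{sec:cross} can reuse our lemmas, we allow weights. Until the end of Section~\ref{sec:marking}, we work in the following setting. We are given an edge-weighted instance $(G,H)$, an extended biclique decomposition $(B_1,B_2,I,X)$ of $H$ with $X\neq\emptyset$, an integer $\pi\ge0$, and a set $E_\pi\subseteq E(G)$ with $w(E_\pi)\le\pi$ such that $G_0=G\setminus E_\pi$ is connected. We do not yet require $G_0$ to be planar. We put $K=T\cup V(E_\pi)$ and $k=|K|$, and we abbreviate $\delta_{G_0}$ and $d_{G_0}$ by $\delta$ and $d$.

The proof consists of two lemmas. The first one finds the marked edges.

\begin{restatable}{lem}{lemmark}\label{lem:mark}
In time $k^{O(k(\pi+1))}n^{O(1)}$, we can compute a list of at most $k^{O(k(\pi+1))}$ sets $N\subseteq E(G_0)$ with $|N|<k$ such that, for some $N$ in the list and some minimum multicut $S$, the set $S\setminus N$ is $X$-shallow in $G_0$.
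\end{restatable}

The second one is a statement about planar graphs in which the demands play no role.

\begin{restatable}{lem}{lemplane}\label{lem:plane}
Let $P$ be a connected plane graph of size $n$ with nonnegative integer edge weights. Let $\emptyset\ne X\subseteq K\subseteq V(P)$, let $N\subseteq E(P)$, and put $\ell=|K|+|N|$. In time $2^{O(\ell^2)}n^{O(\sqrt{|X|})}$, we can compute a list of $2^{O(\ell^2)}$ subsets of $E(P)$ with the following property. Let $S\subseteq E(P)$ be such that every component of $P\setminus S$ meets $K$ and $S\setminus N$ is $X$-shallow in $P$. Then the list contains a set $S'$ with $w(S')\le w(S)$ that separates every two vertices of $K$ that $S$ separates.
\end{restatable}

After some preparation in Sections~\ref{sec:prep} and~\ref{sec:structure}, we prove these lemmas in Sections~\ref{sec:marking} and~\ref{sec:plane}. We combine them in Section~\ref{sec:final}.

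\subsection{Preparatory results}\label{sec:prep}

The first observation lets us exchange the part of a multicut that lies outside a given edge set.

\begin{prop}\label{prop:replace}
Let $S$ be a multicut, let $E'\subseteq E(G)$, and let $S'\subseteq E(G)\setminus E'$. Suppose that, in $G\setminus E'$, the set $S'$ separates every two vertices of $T\cup V(E')$ that $S$ separates. Then $S'\cup(S\cap E')$ is a multicut.
\end{prop}
\begin{proof}
Consider a path in $G$ that joins two terminals and avoids $S'\cup(S\cap E')$. It splits into edges of $E'\setminus S$ and paths of $G\setminus(E'\cup S')$ with both ends in $T\cup V(E')$. The ends of each piece lie in one component of $G\setminus S$. Hence so do the two terminals, and they are not adjacent in $H$.
\end{proof}

\begin{prop}\label{prop:meet}
If $S$ is a minimum multicut, then every component of $G_0\setminus S$ meets $K$.
\end{prop}
\begin{proof}
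A component $U$ that avoids $K$ is a component of $G\setminus S$ without terminals. As $G_0$ is connected, some $e\in S$ leaves $U$. Restoring $e$ only attaches $U$ to one other component, so $S\setminus\{e\}$ is a cheaper multicut.
\end{proof}

\subsection{Structure of minimum multicuts}\label{sec:structure}

Let $(K_1,\dots,K_r)$ be a partition of $K$ into nonempty sets. An \emph{extension} of it is a partition $\calV=(V_1,\dots,V_r)$ of $V(G)$ with $K_i\subseteq V_i$ for all $i$. An extension is \emph{optimal} if it minimizes $w(\delta(\calV))$.

\begin{lem}\label{lem:partition}
There is a partition $(K_1,\dots,K_r)$ of $K$ such that, for each of its optimal extensions $(V_1,\dots,V_r)$, the sets $V_1,\dots,V_r$ are the components of $G_0\setminus S$ for some minimum multicut $S$.
\end{lem}
\begin{proof}
Choose a minimum multicut $\widehat S$ for which the number $r$ of components of $G_0\setminus\widehat S$ is largest. By Proposition~\ref{prop:meet}, these components form an extension of a partition $(K_1,\dots,K_r)$ of $K$. Let $\calV$ be an optimal extension of this partition, so that $w(\delta(\calV))\le w(\widehat S\setminus E_\pi)$. By Proposition~\ref{prop:replace}, the set $S=\delta(\calV)\cup(\widehat S\cap E_\pi)$ is a multicut, and hence a minimum one. Thus $G_0\setminus S$ has at most $r$ components, and these must be the $r$ classes of $\calV$.
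\end{proof}

The next lemma is the only place where the form of $H$ and the weight of $E_\pi$ matter. It says that a component with a wasteful boundary is close to $X$.

\begin{lem}\label{lem:exchange}
Let $S$ be a minimum multicut, let $U$ be a component of $G_0\setminus S$, and let $U\cap T\subseteq R\subseteq U$. If $d(U)>d(R)+2\pi$, then $U$ meets $X$ or is adjacent in $G_0$ to a component of $G_0\setminus S$ that meets $X$.
\end{lem}
\begin{proof}
Suppose that neither holds. The set $U$ cannot meet both $B_1$ and $B_2$, so by symmetry we assume $U\cap B_2=\emptyset$. Consider the components of $G_0\setminus S$ other than $U$ that avoid $X$. Let $A_1$ be the union of those that meet $B_1$ and let $A_2$ be the union of the others. By assumption, $d(U)=d(U,A_1)+d(U,A_2)$. All terminals in $A_1\cup U$ belong to $B_1\cup I$, and all terminals in $A_2\cup(U\setminus R)$ belong to $B_2\cup I$, so neither set contains an edge of $H$. Define
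\[
S_1=(S\setminus\delta(U,A_1))\cup E_\pi,\qquad
S_2=(S\setminus\delta(U,A_2))\cup\delta(R)\cup E_\pi.
\]
Each component of $G\setminus S_1$ lies within $A_1\cup U$ or within a component of $G_0\setminus S$. Each component of $G\setminus S_2$ lies within $A_2\cup(U\setminus R)$ or within a component of $G_0\setminus S$. Hence $S_1$ and $S_2$ are multicuts. As $S$ is minimum and contains $\delta(U)$, we get $d(U,A_1)\le\pi$ and $d(U,A_2)\le d(R)+\pi$. Adding these gives $d(U)\le d(R)+2\pi$, a contradiction.
\end{proof}

\subsection{Marking edges}\label{sec:marking}

We grow the classes of an optimal extension from their vertices in $K$. Each time a class is enlarged, its boundary gets heavier, so after a few enlargements Lemma~\ref{lem:exchange} applies to it. We stop once every class is linked by known edges to a class that is known to be close to $X$.

\lemmark*

\begin{proof}
For every partition $(K_1,\dots,K_r)$ of $K$, we run a branching procedure. It maintains disjoint sets $Y_1,\dots,Y_r$, which only grow and start as $Y_i=K_i$. Let $\Gamma$ be the graph on $[r]$ in which $i$ and $j$ are adjacent if $G_0$ has an edge between the current sets $Y_i$ and $Y_j$. An index $j$ is \emph{anchored} if $K_j$ meets $X$ or if $j$ has been selected at least $2\pi+2$ times in the following step.

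\begin{quote}
While some component $J$ of $\Gamma$ has no anchored index, pick a vertex $u$ outside $\bigcup_{i\in J}Y_i$ that has a neighbor in this set in $G_0$. Branch by selecting an index $j\in[r]$. Call a vertex set a \emph{candidate} if it contains $Y_j\cup\{u\}$ and avoids $Y_i$ for all $i\ne j$. Replace $Y_j$ by a candidate $R$ that minimizes $d(R)$ and, subject to this, is inclusionwise maximal.
\end{quote}

The vertex $u$ exists because $G_0$ is connected and $\bigcup_{i\in J}Y_i$ avoids $X\ne\emptyset$. It lies in no $Y_i$ because $J$ is a component of $\Gamma$, so candidates exist. When the loop ends, we take a spanning forest of $\Gamma$ and choose, for each of its edges $ij$, one edge of $G_0$ between $Y_i$ and $Y_j$. The set $N$ of the at most $r-1$ chosen edges is added to the list.

\smallskip\noindent\emph{Running time.}
Along one branch, at most $r(2\pi+2)$ steps select an index that is not yet anchored. A step that selects an anchored index $j$ merges $J$ with the component of $j$ in $\Gamma$, so there are fewer than $r$ such steps. Thus each of the at most $k^k$ search trees has depth at most $k(2\pi+3)$ and at most $k$ children per node.

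\smallskip\noindent\emph{Choosing a branch.}
Take the partition from Lemma~\ref{lem:partition}. We follow a branch along which there is always an optimal extension $\calV=(V_1,\dots,V_r)$ with $Y_i\subseteq V_i$ for all $i$. This holds at the start. In a step, select the index $j$ with $u\in V_j$, and let $R$ be the new value of $Y_j$. Since $V_j\cap R$ is a candidate, submodularity gives
\[
d(V_j\cup R)\le d(V_j)+d(R)-d(V_j\cap R)\le d(V_j).
\]
Let $\calV'$ have the classes $V_j\cup R$ and $V_i\setminus R$ for $i\neq j$. Then $\delta(\calV')\subseteq(\delta(\calV)\setminus\delta(V_j))\cup\delta(V_j\cup R)$. So $\calV'$ is again an optimal extension, and its classes contain the updated sets $Y_i$.

\smallskip\noindent\emph{The end of the branch.}
Let $N$ be the output of this branch and let $(V_1,\dots,V_r)$ be an optimal extension whose classes contain the final sets $Y_i$. By Lemma~\ref{lem:partition}, these classes are the components of $G_0\setminus S$ for a minimum multicut $S$.

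We claim that if $j$ is anchored, then $V_j$ meets $X$ or is adjacent to a class that does. This is clear if $K_j$ meets $X$. Otherwise, the steps that selected $j$ gave $Y_j$ the values $R_1\subsetneq\dots\subsetneq R_m\subseteq V_j$ with $m\ge2\pi+2$. When $R_h$ was computed, the sets $R_{h+1},\dots,R_m$ and $V_j$ were candidates. By the choice of $R_h$ and since weights are integers, we have $d(R_{h+1})\ge d(R_h)+1$ for $h<m$, and $d(V_j)\ge d(R_m)$. Hence $d(V_j)>d(R_1)+2\pi$. As $V_j\cap T\subseteq K_j\subseteq R_1$, the claim follows from Lemma~\ref{lem:exchange}.

Every component of the final graph $\Gamma$ has an anchored index. So from any vertex we can reach a class with an anchored index by using only edges inside classes and edges of $N$. By the claim, we can continue to $X$ using at most one edge of $S$. Thus $S\setminus N$ is $X$-shallow in $G_0$.
\end{proof}

\subsection{Solving the planar part}\label{sec:plane}

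We first turn shallowness into a treewidth bound. Here $\gamma$ is the constant of Proposition~\ref{prop:dom}.

\begin{lem}\label{lem:tw}
If $F\subseteq E(P)$ is $X$-shallow in a connected plane graph $P$, then $P^*[F]$ has treewidth at most $\gamma\sqrt{|X|}$.
\end{lem}
\begin{proof}
Each face of $P^*[F]$ contains a vertex of $P$, and this vertex is joined to $X$ by a path that crosses $P^*[F]$ at most once. So each face contains a vertex of $X$ or shares an edge with a face that does. Put a new vertex into each face and join it to all vertices on the boundary of that face. The resulting graph is planar, and all its vertices are within distance $3$ of the at most $|X|$ new vertices whose faces meet $X$. Now apply Proposition~\ref{prop:dom}.
\end{proof}

\lemplane*

\begin{proof}
Fix $s_0\in K$ and, for each $s\in K$, a path $L_s$ from $s_0$ to $s$ in $P$. The \emph{signature} of an edge $e$ is the vector $\sigma(e)\in\FF^K$ whose $s$-coordinate is $1$ exactly if $e$ lies on $L_s$. The signature of an edge set, or of a walk in $P^*$, is the sum of the signatures of its edges, counted with multiplicity. The $s$-coordinate of $\sigma(\delta_P(U))$ is $1$ exactly if $U$ contains precisely one of $s_0$ and $s$. Therefore,
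\begin{equation}\label{eq:sig}
\sigma(\delta_P(U'))=\sigma(\delta_P(U))\quad\Longrightarrow\quad U'\cap K\in\{K\cap U,\ K\setminus U\}.
\end{equation}

\smallskip\noindent\emph{The algorithm.}
A \emph{template} consists of
\begin{itemize}
\item a graph $D$, possibly with loops, that has at most $3\ell$ vertices and at most $4\ell$ edges,
\item a vector $\sigma_a\in\FF^K$ for each $a\in E(D)$, and
\item a set of \emph{pinned} vertices of $D$, each with a prescribed position in $V(P^*[N])$, whose removal from $D$ leaves a graph of treewidth at most $\gamma\sqrt{|X|}$.
\end{itemize}
There are $2^{O(\ell^2)}$ templates, and they can be enumerated by brute force. A \emph{realization} of a template is a map $p\colon V(D)\to V(P^*)$ that sends pinned vertices to their prescribed positions, together with a walk $W_a$ in $P^*$ from $p(u)$ to $p(v)$ of signature $\sigma_a$ for each edge $a=uv$ of $D$. Its cost is the sum of the weights of the walks. We do not require $p$ to be injective or the walks to be disjoint.

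A cheapest realization is found as follows. Form the graph on $V(P^*)\times\FF^K$ in which each edge $e=yz$ of $P^*$ gives, for every $\tau\in\FF^K$, an edge of weight $w(e)$ between $(y,\tau)$ and $(z,\tau+\sigma(e))$. The least weight $c_a(y,z)$ of a walk from $y$ to $z$ with signature $\sigma_a$ is the distance from $(y,0)$ to $(z,\sigma_a)$ in this graph. It remains to minimize $\sum_{a=uv}c_a(p(u),p(v))$ over $p$. A term involving a pinned vertex depends on at most one unpinned vertex. So Proposition~\ref{prop:dp}, applied to $D$ minus the pinned vertices, does this in time $2^{O(\ell)}n^{O(\sqrt{|X|})}$. For each template that has a realization, we add to the list the set of all edges used by the walks of a cheapest one.

\smallskip\noindent\emph{The template of $S$.}
Let $S$ be as in the statement. We may discard the edges of $S$ that have both ends in the same component of $P\setminus S$. Then $S$ is a union of cuts. By Proposition~\ref{prop:dual}, the graph $C=P^*[S]$ has minimum degree at least $2$, and it has at most $|K|$ faces because each face contains a vertex of $K$. By Euler's formula, the nonnegative number $|E(C)|-|V(C)|$ and the number of components of $C$ add up to less than $|K|$. In particular, $C$ has fewer than $2|K|$ vertices of degree at least $3$.

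Keep these vertices, one vertex from each component of $C$, and all vertices of $C$ that lie in $V(P^*[N])$. Suppressing the other vertices, which have degree $2$, yields a graph $D$ with at most $3|K|+2|N|\le3\ell$ vertices and at most $|V(D)|+|K|\le4\ell$ edges. Each edge $a$ of $D$ stands for a path or cycle $Q_a$ in $C$, and the $Q_a$ partition $S$. Put $\sigma_a=\sigma(Q_a)$, and pin the vertices in $V(P^*[N])$ to themselves. If neither end of $a$ is pinned, then $Q_a$ has no edge in $N$. So $D$ minus the pinned vertices is a minor of $P^*[S\setminus N]$, and Lemma~\ref{lem:tw} shows that we have defined a template. The $Q_a$ form a realization of cost $w(S)$. Hence the set $S'$ listed for this template satisfies $w(S')\le w(S)$.

\smallskip\noindent\emph{Separation.}
Let $(W_a)_{a\in E(D)}$ be the walks that produced $S'$. Suppose that $S$ separates $s,s'\in K$, and let $U$ be the component of $P\setminus S$ containing $s$. The set $\delta_P(U)\subseteq S$ is even, and suppressed vertices have degree $2$ in $C$. Hence $\delta_P(U)$ is the union of the $Q_a$ over a set $A\subseteq E(D)$ in which every vertex of $D$ has even degree.

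Let $Z\subseteq S'$ consist of the edges that the walks $W_a$ with $a\in A$ use an odd number of times in total. Every vertex of $P^*$ occurs an even number of times as an end of these walks, so $Z$ is even. Thus $Z=\delta_P(U')$ for some $U'$, and
\[
\sigma(\delta_P(U'))=\sum_{a\in A}\sigma(W_a)=\sum_{a\in A}\sigma(Q_a)=\sigma(\delta_P(U)).
\]
By~\eqref{eq:sig}, exactly one of $s$ and $s'$ lies in $U'$. Since $\delta_P(U')\subseteq S'$, the set $S'$ separates them.
\end{proof}

\subsection{The final algorithm}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
The components of $G$ can be treated separately without increasing any parameter, so we assume that $G$ is connected and has a terminal. Compute an extended biclique decomposition with $|X|=\mu$; if $X$ is empty, move one terminal into it. By Proposition~\ref{prop:find}, compute a smallest set $E_\pi$ such that $G_0=G\setminus E_\pi$ is planar, and embed $G_0$ in the plane. The graph $G_0$ is connected, since otherwise an edge of $E_\pi$ between two of its components could be put back without destroying planarity. As all weights are $1$, we have $w(E_\pi)=\pi$, so Lemma~\ref{lem:mark} applies.

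For each set $N$ listed by Lemma~\ref{lem:mark}, apply Lemma~\ref{lem:plane} to $P=G_0$, $K=T\cup V(E_\pi)$, $X$ and $N$. For each set $S'$ obtained and each $F\subseteq E_\pi$, test whether $S'\cup F$ is a multicut. Return the smallest multicut found. As $|N|<|K|\le t+2\pi$, this takes time $f(\pi,t)n^{O(\sqrt\mu)}$.

For correctness, let $N$ and $S$ be as promised by Lemma~\ref{lem:mark}. By Proposition~\ref{prop:meet}, Lemma~\ref{lem:plane} applies to $S\setminus E_\pi$. It provides a listed set $S'$ with $|S'|\le|S\setminus E_\pi|$ that separates in $G_0$ every two vertices of $K$ that $S$ separates. By Proposition~\ref{prop:replace}, the set $S'\cup(S\cap E_\pi)$ is a multicut. It has size at most $|S|$ and is among the sets tested.
\end{proof}

\section{Crossing number}\label{sec:cross}

The second theorem follows from the same two lemmas. We replace each crossing by a $4$-cycle whose edges are free and marked.

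\thmcross*

\begin{proof}
As before, we assume that $G$ is connected and that $1\le|X|\le\max\{\mu,1\}$. Compute a drawing with $cr$ crossings by Proposition~\ref{prop:find}. Around each crossing, draw a small circle, and subdivide the two edges at the four points $v_1,v_2,v_3,v_4$ where they meet the circle, in this cyclic order. Each piece of an edge inherits its weight, which gives an equivalent instance; we still call its graph $G$. The crossing is now formed by $v_1v_3$ and $v_2v_4$.

Let $E_\times$ be the set of these $2cr$ crossing edges. Let $E_\circ$ be the set of the edges of all the cycles $v_1v_2v_3v_4$, taken as new edges of weight $0$. Deleting $E_\times$ from $G$ and adding $E_\circ$ gives a connected plane graph $P$.

Apply Lemma~\ref{lem:mark} to $(G,H)$ with the empty set as $E_\pi$ and $0$ as $\pi$. For each listed set $N$, apply Lemma~\ref{lem:plane} to $P$ with
\[
K_P=T\cup V(E_\times),\qquad N_P=(N\setminus E_\times)\cup E_\circ
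\]
in the roles of $K$ and $N$. For each set $S'$ obtained and each $F\subseteq E_\times$, test whether $(S'\setminus E_\circ)\cup F$ is a multicut, and return the cheapest multicut found. As $|K_P|+|N_P|\le2t+8cr$, this takes time $f(cr,t)n^{O(\sqrt\mu)}$.

For correctness, let $N$ and $S$ be as promised by Lemma~\ref{lem:mark}, and put $S_P=(S\setminus E_\times)\cup E_\circ$. Then $P\setminus S_P=G\setminus(S\cup E_\times)$. A component of this graph either contains an end of an edge in $E_\times$, or is a component of $G\setminus S$ and contains a terminal by Proposition~\ref{prop:meet}. So every component meets $K_P$. Moreover, a path in $G$ becomes a walk in $P$ when each edge of $E_\times$ is replaced by two edges of $E_\circ\subseteq N_P$. Since $S\setminus N$ is $X$-shallow in $G$, it follows that $S_P\setminus N_P$ is $X$-shallow in $P$.

Lemma~\ref{lem:plane} therefore lists a set $S'$ with $w(S')\le w(S_P)=w(S\setminus E_\times)$ that separates in $P$, and hence in its subgraph $G\setminus E_\times$, every two vertices of $K_P$ that $S$ separates in $G\setminus E_\times$. By Proposition~\ref{prop:replace}, the set $(S'\setminus E_\circ)\cup(S\cap E_\times)$ is a multicut. It has weight at most $w(S)$ and is among the sets tested.
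\end{proof}

\begin{thebibliography}{99}

\bibitem{BDFGK}
M.~Bentert, P.~G. Drange, F.~V. Fomin, P.~A. Golovach, and T.~Korhonen.
Two-sets cut-uncut on planar graphs.
In \emph{ICALP 2024}. arXiv:2305.01314.

\bibitem{BB}
U.~Bertel\`e and F.~Brioschi.
\emph{Nonserial Dynamic Programming}. Academic Press, 1972.

\bibitem{CLL}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55(1):1--13, 2009.

\bibitem{CdV}
\'E.~Colin de Verdi\`ere.
Multicuts in planar and bounded-genus graphs with bounded number of terminals.
\emph{Algorithmica}, 78(4):1206--1224, 2017. arXiv:1502.00911.

\bibitem{CFKLMPPS}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DJPSY}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis.
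The complexity of multiterminal cuts.
\emph{SIAM J. Comput.}, 23(4):864--894, 1994.

\bibitem{DFHT}
E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos.
Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs.
\emph{ACM Trans. Algorithms}, 1(1):33--47, 2005.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{EN}
J.~Erickson and A.~Nayyeri.
Minimum cuts and shortest non-separating cycles via homology covers.
In \emph{SODA 2011}.

\bibitem{FHLM}
J.~Focke, F.~H\"orsch, S.~Li, and D.~Marx.
Multicut problems in embedded graphs: The dependency of complexity on the demand pattern.
In \emph{SoCG 2024}, LIPIcs 293, article 57. Full version: arXiv:2312.11086.

\bibitem{Grohe}
M.~Grohe.
Computing crossing numbers in quadratic time.
\emph{J. Comput. Syst. Sci.}, 68(2):285--302, 2004.

\bibitem{HM}
F.~H\"orsch and D.~Marx.
Multicut problems in almost-planar graphs: The dependency of complexity on the demand pattern.
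In \emph{ESA 2025}, LIPIcs 351, article 87. Full version: arXiv:2504.21624.

\bibitem{KR}
K.~Kawarabayashi and B.~Reed.
Computing crossing number in linear time.
In \emph{STOC 2007}.

\bibitem{KM}
P.~N. Klein and D.~Marx.
Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time.
In \emph{ICALP 2012}.

\bibitem{Marx}
D.~Marx.
A tight lower bound for planar multiway cut with fixed number of terminals.
In \emph{ICALP 2012}.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. X. Obstructions to tree-decomposition.
\emph{J. Combin. Theory Ser. B}, 52(2):153--190, 1991.

\end{thebibliography}

\end{document}
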